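\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\overline{\mathbb{R}}_+}
\newcommand{\JJ}{\overline{J}}
\newcommand{\hn}{\widehat\nu}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\kappa}{\varkappa}

\begin{document}
\title[Invariant measures for two affine maps]
{Invariant measures for two affine maps\\ of a half-line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a contracting and an expanding affine map of a half-line,
composed in the order prescribed by an ergodic measure on the shift.
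Bergelson, Misiurewicz and Senti proved that an invariant probability
measure exists exactly when the Lyapunov exponent is negative, and that
it is then unique and describes the distribution of every orbit. We
derive this from one elementary identity, using no ergodic theorem, no
recurrence theorem and no compactness argument.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix $0<a<1<b$, and let
$$T_0(x)=ax,\qquad T_1(x)=bx+1$$
act on $\R_+=[0,\infty)$ and, fixing $\infty$, on $\RR=[0,\infty]$. Let
$\sigma$ be the shift on the space $\Sigma$ of one-sided 0-1 sequences
$\bar\omega=(\omega_0,\omega_1,\dots)$, and let $\Sigma_n=\{0,1\}^n$. A
word $\omega=(\omega_0,\dots,\omega_{n-1})\in\Sigma_n$ determines a
cylinder $C_\omega\subset\Sigma$ and a map
$$T_\omega=T_{\omega_{n-1}}\circ\dots\circ T_{\omega_0}.$$
Throughout the paper $\nu$ is an ergodic $\sigma$-invariant Borel
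probability measure on $\Sigma$. Its \emph{Lyapunov exponent} is
$$\lambda(\nu)=\nu(C_0)\ln a+\nu(C_1)\ln b.$$

Bergelson, Misiurewicz and Senti \cite{BMS} asked how the orbits of the
semigroup generated by $T_0$ and $T_1$ are distributed. Their answer is
phrased in terms of the skew product
$\tau(\bar\omega,x)=(\sigma\bar\omega,T_{\omega_0}x)$ on
$X=\Sigma\times\RR$.

\begin{definition}
A Borel probability measure $\mu$ on $\R_+$ is \emph{invariant for
$(T_0,T_1,\nu)$} if $\nu$ and $\mu$ are the two marginals of some
$\tau$-invariant probability measure on $X$.
\end{definition}

Our aim is a short proof of their main result, Theorem~E of \cite{BMS}.

\begin{thma}
A probability measure invariant for $(T_0,T_1,\nu)$ exists if and only
if $\lambda(\nu)<0$. In that case there is exactly one such measure
$\mu$, and
\begin{equation}\label{spheres}
\lim_{n\to\infty}\sum_{\omega\in\Sigma_n}\nu(C_\omega)f(T_\omega(x))
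=\int f\;d\mu
\end{equation}
for all $f\in C(\RR)$ and all $x\in\R_+$. If $\lambda(\nu)\ge0$, then
the limit in \eqref{spheres} exists and equals $f(\infty)$.
\end{thma}

The last assertion is mentioned in \cite{BMS} without proof. For the
$(1/2,1/2)$ Bernoulli measure the condition $\lambda(\nu)<0$ reads
$ab<1$, and we get Theorem~D of \cite{BMS}.

The proof in \cite{BMS} combines a contraction lemma, generic points,
the Krylov--Bogolubov construction, two counting arguments and a
separate estimate for \eqref{spheres}. A shorter route is available
from the theory of random affine recursions. There one composes the
maps starting from the remote past, as Loynes \cite{Loynes} did for
queues (see also \cite{DF}), and obtains the invariant measure as the
distribution of a random series. In this way Brandt \cite{Brandt} proved
existence, uniqueness and convergence for stationary ergodic
coefficients with a negative exponent. His work is the closest to ours;
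see \cite{GLR} for a recent treatment. On this route the series is
controlled by Birkhoff's Ergodic Theorem, which does not decide the case
$\lambda(\nu)=0$. That case takes a further argument, such as the theorem
of Kesten \cite{Kesten} or of Atkinson \cite{Atkinson} on sums of
stationary sequences. For independent coefficients the necessity of a
negative exponent is due to Bougerol and Picard \cite{BP}.

We keep the series and replace these tools by a short computation. In a
suitable coordinate the maps are $az+1$ and $bz+1$. The series is then
$A_0+A_1+\cdots$, where $A_n$ is the product of the last $n$ slopes, and
for \emph{every} $n\ge1$
\begin{equation}\label{identity}
\lambda(\nu)=\int\ln\left(1+\frac{A_n-1}{A_0+\dots+A_{n-1}}\right).
\end{equation}
Letting $n\to\infty$ we read off both directions of the criterion, the
case of zero exponent included. No contraction estimate is needed
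either, because the slopes $A_n$ are the terms of the series.

The convergence criterion for this series is itself well known from
random walks in random environment, where it is obtained from the
ergodic and recurrence theorems just mentioned (see, e.g.,
\cite[Section~2]{DR}). Our contribution is its proof by
\eqref{identity} and the reduction of all of Theorem~A to it. The idea
of integrating a recursion between consecutive terms of a monotone
sequence is borrowed from Garsia's proof of the maximal ergodic theorem
\cite{Garsia} and from the treatment of Loynes' theorem in
\cite[Chapter~2]{BB}. Those arguments use the maximum of the Birkhoff
sums, and we use the logarithm of the sum of their exponentials.

The same coordinate gives quick proofs of two further results,
Theorems~F and~H of \cite{BMS}.

\begin{thmb}
Let $\lambda(\nu)<0$. For $\nu$-almost every $\bar\omega$, for all
$f\in C(\RR)$ and all $x\in\R_+$,
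$$\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}
f\bigl(T_{(\omega_0,\dots,\omega_{i-1})}(x)\bigr)=\int f\;d\mu.$$
\end{thmb}

\begin{thmc}
Let $\nu$ be $(p,1-p)$ Bernoulli, with $0<p<1$ and $\lambda(\nu)<0$.
Then some increasing homeomorphism $H:[0,1)\to\R_+$ carries the Lebesgue
measure to $\mu$ and is H\"older continuous on all compact intervals,
with a common exponent.
\end{thmc}

We do not revisit Theorems~C and~G of \cite{BMS}, which concern
orderings of the semigroup and absolutely continuous examples.

Sections~\ref{origin} and~\ref{exuni} contain the entire proof of
Theorem~A. Theorem~B is proved in Section~\ref{paths} and Theorem~C in
Section~\ref{bern}; neither is used for Theorem~A.

\section{If one moves the origin\dots}\label{origin}

Put the origin at the point where the graphs of $T_0$ and $T_1$ cross,
by passing to the coordinate
$$z=h(x)=\frac{(b-a)x+1}{1-a}.$$
We have $h(ax)=ah(x)+1$ and $h(bx+1)=bh(x)+1$. Our theorems are
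unaffected by an increasing affine conjugacy, so from now on
$$T_0(z)=az+1,\qquad T_1(z)=bz+1,\qquad z\in J=[r,\infty),\qquad
r=\frac1{1-a},$$
and $X=\Sigma\times\JJ$, where $\JJ=[r,\infty]$.

Let $\hn$ be the natural extension of $\nu$. This is the ergodic
$\sigma$-invariant measure on two-sided 0-1 sequences $\xi=(\xi_k)$ under
which $\xi^+=(\xi_0,\xi_1,\dots)$ has distribution $\nu$. Let
$c_k(\xi)\in\{a,b\}$ be the slope of $T_{\xi_k}$, so that
$\int\ln c_0\,d\hn=\lambda(\nu)$. Set $A_0=1$ and
$$A_n=c_{-1}c_{-2}\cdots c_{-n},\qquad Z_n=\sum_{k=0}^{n-1}A_k,\qquad
Z=\sum_{k=0}^\infty A_k.$$
Since $A_k\ge a^k$, the function $Z$ takes values in $\JJ$. Since
$A_{k+1}\circ\sigma=c_0A_k$, we have
\begin{equation}\label{rec}
Z_{n+1}\circ\sigma=c_0Z_n+1\qquad\text{and}\qquad Z\circ\sigma=c_0Z+1.
\end{equation}

\begin{lemma}\label{key}
If $\lambda(\nu)<0$, then $Z<\infty$ almost everywhere. If
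$\lambda(\nu)\ge0$, then $Z=\infty$ almost everywhere.
\end{lemma}

\begin{proof}
By \eqref{rec}, $\ln(Z_{n+1}-1)\circ\sigma=\ln c_0+\ln Z_n$ for $n\ge1$.
All three functions are bounded and $\hn$ is invariant, so integration
gives \eqref{identity}:
$$\lambda(\nu)=\int\ln R_n\;d\hn,\qquad\text{where}\quad
R_n=\frac{Z_{n+1}-1}{Z_n}=1+\frac{A_n-1}{Z_n}.$$
Moreover, $R_n=(A_1+\dots+A_n)/(A_0+\dots+A_{n-1})$ lies in $[a,b]$,
because each $A_{k+1}/A_k$ does.

The set $\{Z<\infty\}$ is invariant by \eqref{rec}, so its measure is
$1$ or $0$. In the first case $A_n\to0$ and $R_n\to1-1/Z<1$ almost
everywhere, and bounded convergence gives $\lambda(\nu)<0$. In the
second case $R_n\ge1-1/Z_n\to1$ almost everywhere, and Fatou's Lemma
gives $\lambda(\nu)\ge0$.
\end{proof}

\section{Existence, uniqueness and convergence}\label{exuni}

Let $\mu=Z_*\hn$ be the distribution of $Z$, a probability measure on
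$\JJ$. By Lemma~\ref{key}, $\mu(J)=1$ if $\lambda(\nu)<0$, and
$\mu=\delta_\infty$ otherwise. Theorem~A is therefore contained in the
following statement.

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item For every $z\in J$ the measures
$\mu_{n,z}=\sum_{\omega\in\Sigma_n}\nu(C_\omega)\delta_{T_\omega(z)}$
converge to $\mu$ in the weak-* topology on $\JJ$.
\item Some $\tau$-invariant probability measure $\kappa$ has marginals
$\nu$ and $\mu$.
\item If a $\tau$-invariant probability measure $\kappa'$ has marginals
$\nu$ and $\mu'$, and $\mu'(J)=1$, then $\mu'=\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The word $(\xi_{-n},\dots,\xi_{-1})$ equals $\omega$ with probability
$\nu(C_\omega)$, so $\mu_{n,z}$ is the distribution of
$$T_{\xi_{-1}}\circ\dots\circ T_{\xi_{-n}}(z)=Z_n+A_nz.$$
This tends to $Z$ at every $\xi$: either $Z_n\to\infty$, or the series
converges and $A_n\to0$. Now apply bounded convergence.

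(2) By \eqref{rec}, the map $\Pi(\xi)=(\xi^+,Z(\xi))$ satisfies
$\tau\circ\Pi=\Pi\circ\sigma$. Take $\kappa=\Pi_*\hn$.

(3) Let $f:\JJ\to[0,1]$ be continuous and nondecreasing. By invariance,
$$\int f\;d\mu'=\int f\bigl(T_{(\omega_0,\dots,\omega_{n-1})}(z)\bigr)
\;d\kappa'(\bar\omega,z).$$
The integrand is nondecreasing in $z$, so for every $M\in J$
$$\int f\;d\mu_{n,r}\le\int f\;d\mu'\le
\int f\;d\mu_{n,M}+\mu'((M,\infty)).$$
Let $n\to\infty$, using (1), and then let $M\to\infty$. We get
$\int f\,d\mu'=\int f\,d\mu$, and such functions $f$ determine a measure
on $\JJ$.
\end{proof}

\section{Averages along individual paths}\label{paths}

Theorem~B is the projection of the next theorem to the second
coordinate.

\begin{theorem}\label{pathwise}
Let $\lambda(\nu)<0$. For $\nu$-almost every $\bar\omega$ and every
$z\in J$ the measures
$\frac1n\sum_{i=0}^{n-1}\delta_{\tau^i(\bar\omega,z)}$ converge to
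$\kappa$ in the weak-* topology.
\end{theorem}

\begin{proof}
Apply Birkhoff's Ergodic Theorem to $\ln c_0$, and to $\Phi\circ\Pi$ for
$\Phi$ in a countable dense subset of $C(X)$. We find that for almost
every $\xi$ the products $c_0\cdots c_{i-1}$ tend to $0$ and the assertion
holds at the point $\Pi(\xi)=(\xi^+,Z(\xi))$, where $Z(\xi)<\infty$. The
points $\tau^i(\xi^+,z)$ and $\tau^i(\Pi(\xi))$ have the same first
coordinate, and their second coordinates differ by
$c_0\cdots c_{i-1}(z-Z(\xi))\to0$. Every $\Phi\in C(X)$ is uniformly
continuous, so the assertion holds at $(\xi^+,z)$ for all $z\in J$.
Finally, $\xi^+$ has distribution $\nu$.
\end{proof}

\begin{remark}
Even here Birkhoff's theorem need not be quoted. The proof of
Lemma~\ref{key} works for any invertible ergodic system and any bounded
measurable function in the role of $\ln c_0$. Apply it to $\sigma^{-1}$
and to $\pm(\phi-\int\phi\,d\hn)-\eps$, where $\phi$ is bounded and
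$\eps>0$. The terms of the resulting series tend to $0$ almost
everywhere, so the averages of $\phi$ along almost every forward orbit
eventually stay within $\eps$ of $\int\phi\,d\hn$.
\end{remark}

\section{The Bernoulli case}\label{bern}

As in \cite{BMS}, we bound the measure of an interval from below by
fitting into it the image of a fixed interval under a short word. The
rotation number estimate used there is replaced by a telescoping
product. Set $M=br/a$ and $\theta=1-1/M$.

\begin{lemma}\label{cover}
For every $L\ge M$ there is $C\ge1$ with the following property. For all
$t\in[r,L]$ and $n\ge1$, some $\omega\in\Sigma_n$ satisfies
$t\in T_\omega([r,L])$ and $T_\omega'\le C\theta^n$.
\end{lemma}

\begin{proof}
Let $t_0=t$. Set $t_{k+1}=T_1^{-1}(t_k)$ if $t_k\ge br+1$, and
$t_{k+1}=T_0^{-1}(t_k)$ otherwise. In both cases
$r\le t_{k+1}\le\max(M,t_k/b)$. Hence all $t_k$ lie in $[r,L]$, and
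$t_k\le M$ for $k\ge k_0$, where $k_0$ depends only on $L$. The map
that we use to send $t_{k+1}$ to $t_k$ has slope $(t_k-1)/t_{k+1}$. So
the composition $T_\omega$ sending $t_n$ to $t$ has slope
$$\frac{t_0}{t_n}\prod_{k=0}^{n-1}\left(1-\frac1{t_k}\right)
\le\frac Lr\,\theta^{n-k_0}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~C]
Since $\xi_0$ is independent of $Z$, formula \eqref{rec} gives
\begin{equation}\label{stat}
\mu=p\,(T_0)_*\mu+(1-p)(T_1)_*\mu.
\end{equation}
The measure $\mu$ has no atoms. Otherwise, let $t$ be the leftmost of
the finitely many atoms of maximal mass. By \eqref{stat} the point
$T_1^{-1}(t)<t$ has the same mass, a contradiction.

Let $q=\min(p,1-p)$ and $s=\ln q/\ln\theta$. By \eqref{stat},
$\mu(T_\omega(E))\ge q^n\mu(E)$ for all Borel sets $E\subset J$ and all
$\omega\in\Sigma_n$. Take any $L\ge M$ with $\mu([r,L])>0$, and an
interval $I\subset[r,L]$ of length $|I|>0$ with midpoint $t$. Let $n$ be
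the least integer with $CL\theta^n<|I|/2$; note that $n\ge1$. The word
given by Lemma~\ref{cover} satisfies $T_\omega([r,L])\subset I$, so
$$\mu(I)\ge\theta^{ns}\mu([r,L])\ge
\left(\frac{\theta\,|I|}{2CL}\right)^s\mu([r,L]).$$
Thus $F(t)=\mu([r,t])$ is an increasing homeomorphism of $J$ onto
$[0,1)$. Its inverse $H$ carries the Lebesgue measure to $\mu$, and by
the last inequality it is H\"older continuous on $[0,F(L)]$ with exponent
$1/s$, which does not depend on $L$.
\end{proof}

\end{document}
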